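# Short proofs of the arithmetical classification of topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangloff, Herrera, Rojas and Sablik proved that the topological entropy of a computable dynamical system is a $\Sigma_2$ number, and that every nonnegative $\Sigma_2$ real is the entropy of a computable surjection of Cantor space. We give a short proof in which the map is defined by two explicit formulas and no realization theorem for subshifts is needed. We also reprove their classifications for interval maps and for logistic maps from first principles. The logistic case uses neither density of hyperbolicity, monotonicity of entropy, nor kneading theory.

## 1. Introduction

Logarithms are to base 2. Write $\Omega=\{0,1\}^{\mathbb N}$ and $I=[0,1]$. A number in $[0,\infty]$ is $\Sigma_1$ if it equals $\sup_i q_i$, and $\Sigma_2$ if it equals $\sup_i\inf_j q_{ij}$, for a computable family of rationals.

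We prove all four main results of Gangloff, Herrera, Rojas and Sablik [6]. The first two form their central classification.

**Theorem A.** *Let $X$ be a recursively compact computable metric space, $f:X\to X$ a computable map, and $K\subset X$ a nonempty effective closed set with $f(K)\subset K$. Then $h(K,f)$ is $\Sigma_2$.*

**Theorem B.** *Every nonnegative $\Sigma_2$ real is the entropy of a computable surjection $\Omega\to\Omega$.*

**Theorem C.** *The entropies of computable maps $I\to I$ are exactly the $\Sigma_1$ numbers in $[0,\infty]$.*

**Theorem D.** *Let $f_r(x)=rx(1-x)$. The function $r\mapsto h(f_r)$ is computable on $[0,4]$. A number in $[0,\log 2]$ is computable if and only if it is the entropy of a computable map $f_r$.*

### Previous proofs

Hochman [11] showed that the entropies of effective symbolic systems, and of cellular automata in dimension at least 3, are the nonnegative $\Sigma_2$ numbers. Guillon and Zinoviadis [9] extended this to dimension 2. Hertling and Spandl [10] realized every upper computable number in $[0,1]$ by a subshift with decidable language.

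The simplest proofs of Theorems A–D that I know are those of [6]. All comparisons refer to its arXiv version.

- **Theorem B** is deduced there from a uniform realization theorem for mixing decidable subshifts, extracted from a proof of Gangloff and Hellouin de Menibus [5]. One then builds computable homeomorphisms from infinitely many such subshifts onto $\Omega$ and glues the resulting maps.
- **Theorem C** relies on Misiurewicz's horseshoe theorem [17] and the Misiurewicz–Szlenk variation formula [18]. The horseshoe theorem has a combinatorial proof in [20, §4.2] and an ergodic proof in [2, §3.4].
- **Theorem D** relies on density of hyperbolicity [8, 14], on continuity and monotonicity of entropy [4], and on Markov partitions. There are also classical algorithms based on kneading theory [1, 3, 15, 16]. Their input is exact combinatorial information about the critical orbit, rather than approximations of $r$.

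### What is new

The statements are those of [6]. The contribution is the proofs, which assume none of the results just listed.

1. For Theorem B, one explicit map, a shift that erases some bits, has entropy $\liminf a_i$ for any prescribed sequence of dyadic rationals $a_i\in[0,1]$. A second formula makes any map of $\Omega$ surjective without changing its entropy. Section 3 is the whole proof.
2. For Theorem C, one counting lemma gives both the horseshoe theorem and the lap number estimate that we need.
3. For Theorem D, entropy is the infimum of explicit computable functions of $r$. The proof uses the lap number estimate and a change of variables in an integral.

The proof of Theorem A is a shortened form of the one in [6], and I claim no new idea there.

Several ingredients are borrowed. Lemma 1 is due to Zheng and Weihrauch [23]. Producing entropy from free bits on a 2-adically structured set of prescribed density is an idea of Hochman and Meyerovitch [12]. Following the images of cylinders, and removing an error of $\log 2$ by passing to iterates, are ideas of Misiurewicz and Szlenk [17, 18]; compare also Hofbauer's Markov diagram [13]. The sums in Section 6 are iterates of a Ruelle transfer operator. The final bisection is the usual computable intermediate value argument [19].

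### Conventions

We use the following textbook facts about entropy [21]. It can be computed from open covers with diameters tending to 0, or from $(n,\varepsilon)$-separated sets. It does not increase on passing to subsystems or factors. We have $h(f^m)=m\,h(f)$, and the full $p$-shift has entropy $\log p$.

The computability notions are those of [6]. A computable metric space has a dense sequence of points with uniformly computable distances. An *ideal ball* is a ball of rational radius centred at one of these points. An *effectively open* set is the union of a computably enumerable family of ideal balls, and its complement is an *effective closed* set. A map is *computable* if preimages of ideal balls are uniformly effectively open. A compact space is *recursively compact* if one can semidecide whether finitely many given ideal balls cover it.

We use the standard closure properties of these notions (see [22]). Effectively open sets are uniformly closed under finite unions, finite intersections and computable preimages. Computable real functions are closed under composition, effective uniform limits, and maximization over a variable in $I$.

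## 2. Proof of Theorem A

By recursive compactness, we can list the finite covers $\mathcal U_0,\mathcal U_1,\dots$ of $X$ by ideal balls. They include covers of arbitrarily small diameter. We can also semidecide whether an effectively open set equals $X$, since in that case finitely many of its balls cover $X$.

A subfamily $\mathcal V$ of $\bigvee_{j<n}f^{-j}\mathcal U_i$ covers $K$ exactly when the effectively open set $(X\setminus K)\cup\bigcup\mathcal V$ equals $X$. Let $N(i,n,s)$ be the least size of a subfamily for which this is confirmed within $s$ steps, or $|\mathcal U_i|^n$ if there is none. Then $\inf_s N(i,n,s)$ is the least size of a subcover of $K$. Hence
$$
h(K,f)=\sup_i\ \inf_{n\ge1,\ s\ge 0}\ \frac{\lceil\log N(i,n,s)\rceil}{n}.
$$
The rounding is harmless because, by subadditivity, the infimum over $n$ defining the entropy of a cover is also a limit. ∎

## 3. Proof of Theorem B

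**Lemma 1.** *Every $\Sigma_2$ number $\alpha\in[0,1)$ equals $\liminf_i a_i$ for a computable sequence of dyadic rationals $a_i\in[0,1]$.*

*Proof.* Write $\alpha=\sup_i\inf_jq_{ij}$ and put $\alpha_k=\max_{i\le k}\inf_jq_{ij}$, so that $\alpha_k\uparrow\alpha$. The set of pairs $(k,a)$ with $a\in2^{-k}\mathbb Z\cap[0,1]$ and $a>\alpha_k$ is computably enumerable and infinite. List it without repetition as $(k_i,a_i)$.

Each $k$ occurs finitely often, so $k_i\to\infty$ and $\liminf a_i\ge\alpha$. Each $k$ occurs with some $a\le\alpha+2^{-k}$, so $\liminf a_i\le\alpha$. ∎

Regard $t\in\Omega$ as the 2-adic integer $\sum_j t_j2^j$, so that $t+1$ means addition with carry. For a dyadic rational $a=p/2^m\in[0,1]$, let
$$
C(a)=\Big\{t\in\Omega:\ \sum_{j<m}t_j2^{-j-1}<a\Big\}.
$$
This clopen set does not depend on the choice of $m$, and it increases with $a$. It consists of $p$ residue classes modulo $2^m$. So every orbit $t,t+1,t+2,\dots$ visits it periodically, with frequency $a$.

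Given dyadic rationals $a_i\in[0,1]$, define $g:\Omega^2\to\Omega^2$ by
$$
g(t,x)=(t+1,y),\qquad
y_i=\begin{cases}x_{i+1}&\text{if }t+i+1\in C(a_i),\\ 0&\text{otherwise.}\end{cases}
\tag{1}
$$
Think of $t$ as a clock and of $x_i$ as the content of cell $i$. Bits travel to the left, and cell $i$ admits a proportion $a_i$ of them.

**Lemma 2.** $h(g)=\liminf_i a_i$.

*Proof.* Partition $\Omega^2$ according to $t_0,\dots,t_k,x_0,\dots,x_k$. Let $h_k$ be the exponential growth rate of the number of itineraries for this partition, so that $h_k\to h(g)$. It suffices to prove
$$
\inf_{i\ge k}a_i\ \le\ h_k\ \le\ a_k .
$$

*Lower bound.* Let $a$ be dyadic with $0\le a\le\inf_{i\ge k}a_i$, and start the clock at $0$. As a bit travels, the sum of the clock and its position stays constant. So if $k+n\in C(a)$, the initial bit $x_{k+n}$ passes every test on its way and appears in cell $k$ at time $n$. These times have frequency $a$, and the bits can be chosen freely. Thus $h_k\ge a$.

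*Upper bound.* Choose $m>k$ with $a_0,\dots,a_k\in2^{-m}\mathbb Z$. By (1), the itinerary up to time $n$ is determined by $t\bmod 2^m$, the initial bits $x_0,\dots,x_k$, and the contents of cell $k$ at times $1,\dots,n$. Given $t\bmod2^m$, all but at most $a_kn+2^m$ of these contents are forced to be $0$. So there are $O(2^{a_kn})$ itineraries, and $h_k\le a_k$. ∎

**Lemma 3.** *Let $G:\Omega\to\Omega$ be computable. Then*
$$
F(0z)=0\,G(z),\qquad F(1z)=z \tag{2}
$$
*defines a computable surjection of $\Omega$ with $h(F)=h(G)$.*

*Proof.* The map $F$ is computable, and the second equation makes it onto. The first shows that $F$ contains a copy of $G$, so $h(F)\ge h(G)$.

Consider itineraries of length $n$ for the partition by the first $k$ symbols. All points beginning with $1^{n+k}$ have the same $F$-itinerary. Any other point is $1^m0z$ with $m<n+k$, and its orbit is
$$
1^m0z,\ \dots,\ 10z,\ 0z,\ 0G(z),\ 0G^2(z),\ \dots
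$$
Its itinerary is determined by $m$ and the $G$-itinerary of $z$. So $F$ has at most $n+k+1$ times as many itineraries as $G$, and $h(F)\le h(G)$. ∎

*Proof of Theorem B.* Let $\alpha\ge0$ be a $\Sigma_2$ real, and fix an integer $d>\alpha$. By Lemmas 1 and 2, formula (1) gives a computable map $g$ of entropy $\alpha/d$. Identify $\Omega^2$ with $\Omega$ by interleaving coordinates, and apply Lemma 3 to $G=g^d$. ∎

This completes the $\Sigma_2$ classification. The remaining sections are independent of it.

## 4. A counting lemma for interval maps

Let $f:I\to I$ be continuous. For $p,n\ge1$, a *$(p,n)$-zigzag* is a sequence $x_0<\dots<x_p$ in $I$ whose images $f^n(x_i)$ lie alternately strictly below $x_0$ and strictly above $x_p$, starting on either side. Let $H(f)$ be the supremum of $(\log p)/n$ over all zigzags, or $0$ if there are none. By definition, $H(f^m)\le mH(f)$.

Given a zigzag, put $J=[x_0,x_p]$. The $p$ compact sets $[x_{i-1},x_i]\cap f^{-n}J$ are disjoint, and $f^n$ maps each of them onto $J$. Hence a subsystem of $f^n$ factors onto the full $p$-shift. This proves $H(f)\le h(f)$.

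A *subdivision* $\mathcal P$ is a finite cover of $I$ by nondegenerate closed intervals with disjoint interiors. A word $A_0\dots A_{n-1}$ over $\mathcal P$ is *admissible* if its *cylinder* $\bigcap_{i<n}f^{-i}A_i$ is nonempty. Let $W_n(f,\mathcal P)$ be the number of admissible words of length $n$.

**Lemma 4.** *For every subdivision $\mathcal P$,*
$$
\limsup_{n\to\infty}\tfrac1n\log W_n(f,\mathcal P)\le\max\{1,H(f)\}.
$$

*Proof.* We may assume $H=H(f)<\infty$. For an admissible word, put
$$
J_0=A_0,\qquad J_{i+1}=f(J_i)\cap A_{i+1}.
$$
Each $J_i$ is a nonempty closed interval, possibly a point. Call position $i$ *full* if $J_i=A_i$. At a full position the recursion restarts, just as at position 0. We make two observations.

**(a)** *An admissible word has at most two admissible one-letter extensions whose new position is not full.*

Indeed, the interval $f(J_i)$ contains every member of $\mathcal P$ that it meets, except possibly the leftmost and the rightmost.

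Call an admissible word $A_0\dots A_k$ a *$k$-loop at $A$* if $A_0=A_k=A$ and position $k$ is full.

**(b)** *There are at most $2^{kH}+2$ different $k$-loops at $A$.*

This is clear for $k=0$, so let $k\ge1$. If $J$ is a closed interval and $f(J)\supset[u,v]$ with $u<v$, choose a preimage of $u$ and a preimage of $v$ in $J$ at minimal distance. The interval between them maps onto $[u,v]$, endpoints to endpoints and interior to interior.

Given a loop, pull $A=J_k$ back in this way through $J_{k-1},\dots,J_0$. We obtain a nondegenerate interval $L\subset A$ such that $f^k$ maps the endpoints of $L$ onto those of $A$, and $f^i(\operatorname{int}L)\subset\operatorname{int}A_i$ for $0\le i\le k$. Different loops therefore give intervals with disjoint interiors.

Suppose there are $p+2$ loops, with $p\ge1$. Discard the leftmost and rightmost intervals. The other $p$ lie in $\operatorname{int}A$. Along their endpoints, listed from left to right, the value of $f^k$ switches between $\min A$ and $\max A$ at least $p$ times. So these endpoints contain a $(p,k)$-zigzag, and $p\le2^{kH}$. This proves (b).

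Now cut an admissible word into blocks, starting at position 0. A block begins at a full position, with letter $A$ say. It runs to the *last* full position of the word carrying $A$, and then through the non-full positions immediately following. The next block begins at the next full position, if there is one.

Different blocks begin with different letters, so there are at most $|\mathcal P|$ blocks. Each block is a $k$-loop followed by $l$ non-full positions, for some $k,l\ge0$. By (a) and (b), there are at most $|\mathcal P|(2^{kH}+2)2^l$ such blocks. For $0<z<2^{-\max\{1,H\}}$, the series
$$
S=\sum_{k,l\ge0}|\mathcal P|\,(2^{kH}+2)\,2^l\,z^{k+l+1}
$$
converges. Therefore
$$
\sum_{n\ge1}W_n(f,\mathcal P)\,z^n\le S+S^2+\dots+S^{|\mathcal P|}<\infty,
$$
which proves the lemma. ∎

Write $\operatorname{Var}f$ for the total variation of $f$. Write $\ell(f)$ for the least number of closed intervals that cover $I$ and on each of which $f$ is injective. Note that $\operatorname{Var}f\le\ell(f)$. The following classical facts [17, 18] now follow quickly.

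**Corollary 5.** *Let $f:I\to I$ be continuous.*

1. $h(f)=H(f)$.
2. *If $\ell(f)<\infty$, then $\inf_n\frac1n\log\ell(f^n)\le h(f)$.*
3. *If $\operatorname{Var}f^n\le cs^n$ for all $n$, where $s\ge1$, then $h(f)\le\log s$.*
4. *If $f$ has finitely many affine pieces, with slopes $\pm s$ where $s\ge1$, then $h(f)=\log s$.*

*Proof.* (1) If all members of $\mathcal P$ are shorter than $\varepsilon$, a cylinder of length $n$ contains at most one point of an $(n,\varepsilon)$-separated set. So Lemma 4 gives $h(f)\le\max\{1,H(f)\}$. Applied to $f^m$, this yields $h(f)\le\max\{1/m,H(f)\}$. Let $m\to\infty$, and recall that $H(f)\le h(f)$.

(2) Choose $\mathcal P$ so that $f$ is injective on each member. By induction, each nonempty cylinder of length $n$ is a closed interval on which $f^n$ is injective. Hence $\ell(f^n)\le W_n(f,\mathcal P)<\infty$, and Lemma 4 gives
$$
\inf_n\tfrac1n\log\ell(f^n)\le\max\{1,h(f)\}.
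$$
Again apply this to $f^m$, divide by $m$, and let $m\to\infty$.

(3) If $x_0<\dots<x_N$ is $(n,\varepsilon)$-separated, then
$$
N\varepsilon\le\sum_{i=1}^N\sum_{j<n}|f^j(x_i)-f^j(x_{i-1})|\le\sum_{j<n}\operatorname{Var}f^j\le cns^n .
$$

(4) Here $s^n=\operatorname{Var}f^n\le\ell(f^n)$. Apply parts (2) and (3). ∎

## 5. Proof of Theorem C

A zigzag is defined by finitely many strict inequalities. So its points can be taken rational, and the rational zigzags of a computable map $f$ can be enumerated. By Corollary 5(1), $h(f)$ is $\Sigma_1$. This enumeration uses only approximate values of the iterates of $f$, so it is uniform in $f$.

Conversely, let $\alpha=\sup_nq_n$ for a computable sequence of rationals $q_n\ge0$. For $1\le s\le2$, the map
$$
T_s(x)=\max\Big\{\min\Big\{sx,\ \tfrac{1+s}2-sx\Big\},\ sx+1-s\Big\}
$$
sends $I$ to itself, fixes $0$ and $1$, and has slopes $\pm s$. Put $g_n=T_s^m$, where $m=\lfloor q_n\rfloor+1$ and $s=2^{q_n/m}$. Then $g_n$ has slopes $\pm2^{q_n}$, and its entropy is $q_n$ by Corollary 5(4).

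Let $f(0)=0$, and for each $n\ge0$ let $f$ act on $[2^{-n-1},2^{-n}]$ as an affinely rescaled copy of $g_n$. Replacing the copies with $n\ge N$ by the identity changes $f$ by at most $2^{-N}$. So $f$ is an effective uniform limit of uniformly computable maps, and is computable.

The invariant copies give $h(f)\ge\alpha$. If $\alpha<\infty$, then $f$ is $2^\alpha$-Lipschitz, so $h(f)\le\alpha$ by Corollary 5(3). ∎

## 6. Proof of Theorem D

Section 5 approximates $h(f_r)$ from below, uniformly in $r$. To approximate it from above, we count preimages with a weight that vanishes at critical points. The weight makes the count continuous.

For $r\in[1,4]$ and rational $\eta>0$, write $f=f_r$ and define
$$
Z_n(y)=\sum_{x\in I:\ f^n(x)=y}|(f^n)'(x)|^\eta,\qquad M_n(r,\eta)=\sup_{y\in I}Z_n(y).
$$
We have $Z_0=1$, and the chain rule gives
$$
Z_{n+1}(y)=(2ru)^\eta\Big(Z_n(\tfrac12-u)+Z_n(\tfrac12+u)\Big),\qquad u=\sqrt{\max\{0,\tfrac14-\tfrac yr\}} .
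$$
For $y<r/4$, this holds because the preimages of $y$ are $\frac12\pm u$. For $y\ge r/4$, both sides vanish. So $Z_n$ is a computable function of $(r,y)$, and $M_n(r,\eta)$ is a computable function of $r$, uniformly in $n$ and $\eta$.

**Lemma 6.** *For $r\in[1,4]$,*
$$
h(f_r)=\inf_{n\ge1,\ \eta\in\mathbb Q_{>0}}\ \tfrac1n\log\max\{1,M_n(r,\eta)\}.
$$

*Proof.* Fix $\eta$ and write $M_n=M_n(r,\eta)$. By the chain rule,
$$
Z_{n+m}(y)=\sum_{f^m(x)=y}|(f^m)'(x)|^\eta Z_n(x),
$$
so $M_{n+m}\le M_nM_m$. Use the inequality $v\le1+v^{1+\eta}$ for $v\ge0$, and substitute $y=f^n(x)$ on each interval of monotonicity of $f^n$:
$$
\operatorname{Var}f^n=\int_0^1|(f^n)'|\,dx\le1+\int_0^1|(f^n)'|^{1+\eta}\,dx=1+\int_0^1Z_n(y)\,dy\le1+M_n .
$$
Hence $\operatorname{Var}f^{nj}\le2\max\{1,M_n\}^j$ for all $j$. Corollary 5(3), applied to $f^n$, gives $n\,h(f)\le\log\max\{1,M_n\}$.

Conversely, $|f'|\le4$, and each point has at most $\ell(f^n)$ preimages under $f^n$. Thus $\max\{1,M_n\}\le4^{n\eta}\ell(f^n)$. By Corollary 5(2),
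$$
\inf_n\tfrac1n\log\max\{1,M_n\}\le h(f)+2\eta .
$$
Let $\eta\to0$. ∎

*Proof of Theorem D.* For $r\le1$, the map $f_r$ is 1-Lipschitz and has entropy 0. So we may replace $r$ by $\max\{r,1\}$. Given approximations of $r$, enumerate the lower bounds from zigzags and the upper bounds from Lemma 6, until a pair is verified to be closer than the required precision. This computes $r\mapsto h(f_r)$. In particular, this function is continuous.

The map $f_r$ is computable exactly when $r=4f_r(\frac12)$ is computable, and then $h(f_r)$ is computable.

Finally, let $\alpha\in[0,\log2]$ be computable. We have $h(f_0)=0$. The map $f_4$ is conjugate, via $x\mapsto\sin^2(\pi x/2)$, to the tent map with slopes $\pm2$, so $h(f_4)=\log2$. If $h(f_r)=\alpha$ for some rational $r\in[0,4]$, we are done.

Otherwise, for each rational $r\in[0,4]$ we can decide which of $h(f_r)$ and $\alpha$ is larger. Bisecting $[0,4]$ then produces computable nested intervals $[u_n,v_n]$ of length $4\cdot2^{-n}$ with $h(f_{u_n})<\alpha<h(f_{v_n})$. Their common point $r$ is computable, and $h(f_r)=\alpha$ by continuity. ∎
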